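# Implicit Matching Sparsifiers: Estimating Is Easier than Finding

Claude

*Autonomous unpublished manuscript*

## Abstract

With near-linear resources, the best approximation ratio for *finding* a maximum matching is $3/2$ in the one-way communication model and $2$ in single-pass streams. We show that both barriers can be broken for *estimating the size* of a maximum matching, on graphs of arboricity up to $2^{c\sqrt{\log n}}$ for a small constant $c>0$. On these graphs we obtain:

- A single-pass algorithm for adversarially ordered streams that uses $O(n\log n)$ bits and estimates the matching size of general graphs to within a factor of almost $1+1/\sqrt2\approx1.707$.
- A one-way protocol that uses $O(n\log n)$ bits and estimates the matching size of bipartite graphs to within a factor of almost $25/18\approx1.389$. Only the graph of the sender needs to be sparse.

On the same class of graphs, finding a matching of either quality requires $n\cdot2^{\Omega(\sqrt{\log n})}$ bits. To our knowledge, these are the first results showing that estimation admits a better ratio than search in these models. We do not settle the case of denser graphs.

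Both algorithms use a sparsifier that is defined only after the input is gone and is never stored. The main new tool is a fractional substitute for greedy matching in which the value of each edge depends only on a shallow neighborhood of *later* edges.

## 1 Introduction

Most algorithms for matchings in massive graphs keep a sparse subgraph and output a maximum matching of it. The limits of this approach are now known. In the one-way communication model, Assadi and Bernstein [AB19] showed that an edge-degree constrained subgraph (EDCS) gives an almost $(3/2)$-approximation, which is optimal for near-linear messages [GKK12]. In single-pass streams, Assadi, Jiang, and Xiang [AJX26a, AJX26b] recently proved that no semi-streaming algorithm beats the greedy $2$-approximation.

Both lower bounds say that the algorithm cannot *name* the edges of a large matching. They leave open whether it can tell that these edges exist. Estimating the matching size has a long history of its own (see, e.g., [AKL17, CJMM17]). Still, with near-linear space, we know of no estimator that beats these two ratios on a class of graphs where the search problem is provably hard.

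Our first contribution is such an estimator in each model. Our second contribution is the tool behind the streaming result, which lets a single pass observe, on a sample of vertices, the outcome of a second pass that is never made.

**Conventions.** We write $\mu(G)$ for the size of a maximum matching of $G$. An *$\alpha$-estimate* is a number in $[\mu(G)/\alpha,\mu(G)]$. If a graph has arboricity at most $a$, then every vertex set $Y$ spans at most $a|Y|$ edges, and this is the only property of arboricity we use. A streaming algorithm is charged for the memory it keeps while reading the stream.

### 1.1 Our Results and Techniques

**Single-Pass Streams.** The edges of a simple $n$-vertex graph arrive once each, in an adversarial order. Graphs of polylogarithmic arboricity fit in semi-streaming space. Beyond that point, the best known ratio for estimating $\mu(G)$ was the factor $2$ of greedy.

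> **Result 1.** For every $\varepsilon>0$ there is a $c>0$ such that one pass and $O(n\log n)$ bits suffice for a $(1+1/\sqrt2+\varepsilon)$-estimate on all graphs of arboricity at most $2^{c\sqrt{\log n}}$.

This ratio was previously known with *two* passes [Kon18, BKSW23, ABR24]. Simulating the second pass of such an algorithm only on a sample is an idea from dynamic algorithms [Beh23, BKSW23, ABR24]. There, the simulation queries the stored graph adaptively. In a stream, the graph is gone by the time we know what to ask, and this is the difficulty we resolve.

**One-Way Communication.** Alice holds $G_A$ and Bob holds $G_B$. After one message from Alice, Bob must estimate $\mu(G_A\cup G_B)$. The protocols of [GKK12, AB19] give ratio (almost) $3/2$.

> **Result 2.** For every $\varepsilon>0$ there is a $c>0$ such that $O(n\log n)$ bits suffice for a $(25/18+\varepsilon)$-estimate whenever $G_A\cup G_B$ is bipartite and $G_A$ has arboricity at most $2^{c\sqrt{\log n}}$.

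Improving on the EDCS by estimating the edges it misses was done in the dynamic and sublinear-time settings in [Beh23, BRR23]. Here we use a crown decomposition and a short charging argument.

**The Separation.** The hard instances in [GKK12, AJX26a] are stated for denser graphs than ours. In Appendix A.2 we adapt their proofs to every maximum degree $\Delta\le2^{\sqrt{\log n}}$. Finding a matching with a constant ratio below $2$ in streams, or below $3/2$ in the one-way model, takes $\Omega(n\Delta)$ bits. So on the graphs covered by our results, search needs space proportional to the number of edges, while estimation needs $O(n\log n)$ bits.

We do not know whether either barrier can be broken on all graphs, and we do not claim that our ratios are optimal.

### Overall Proof Strategy

Each algorithm keeps an *explicit* sparsifier: a maximal matching or an EDCS. At the end, this sparsifier identifies a subgraph that contains the useful edges we missed. In that subgraph we define a second, *implicit*, sparsifier by a local rule of depth $O(\log\Delta)$, where $\Delta$ is the maximum degree. Evaluating the rule at one vertex takes $\Delta^{O(\log\Delta)}$ edges, and these can be collected before the subgraph is known. This cost is the source of the threshold $2^{c\sqrt{\log n}}$.

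Alice can simply send balls around random vertices. A streaming algorithm cannot collect a ball, because when it discovers a vertex, the earlier edges of that vertex are lost. It can only follow paths along which arrival times increase. Greedy on the reversed stream depends only on such paths, but they may be too long. We replace it by a multiplicative-weights process that stops after $O(\log\Delta)$ rounds.

**Organization.** Section 2 contains preliminaries. Section 3 presents the new process. Sections 4 and 5 prove Results 1 and 2, and can be read independently. The appendix contains a degree reduction and the lower bounds for search.

## 2 Preliminaries and Notation

**Notation.** For a set of edges $M$, $V(M)$ is the set of its endpoints. For a vertex set $Y$, $N_G(Y)$ is its neighborhood and $G[Y]$ is the induced subgraph. For a nonnegative vector $x$, let $|x|:=\sum_e x_e$. A graph $G$ has a vertex cover of size $2\mu(G)$, so it has at most $2\Delta\mu(G)$ edges if its maximum degree is at most $\Delta$. The *$r$-ball* of a vertex consists of all edges incident to vertices at distance at most $r$ from it.

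We reduce arboricity to maximum degree with the sparsifier of Solomon [Sol18]. We need a version that tolerates extra edges, so we include a proof in Appendix A.1.

**Proposition 2.1 (cf. [Sol18]).** *Let $F$ have arboricity at most $a$, let $k\ge3$ be an integer, and let $\Delta:=2a(k+1)$. Let each vertex mark any $\Delta$ of its edges (all of them if it has fewer), and let $F'$ consist of the edges marked by both endpoints. Then, for every graph $F_0$,*
$$\mu(F'\cup F_0)\ge(1-6/k)\,\mu(F\cup F_0).$$

For constant $\delta$, there is a randomized distributed algorithm that runs in $O(\log\Delta)$ rounds and finds a matching of expected size at least $(1-\delta)\mu$ [BCGS17, Har19]. Taking $\phi(v)$ to be half the probability that $v$ is matched gives the following.

**Proposition 2.2 ([BCGS17, Har19]).** *For all $\delta>0$ and $\Delta\ge2$ there are $r=O_\delta(\log\Delta)$ and a rule with the following property. In any graph $F$ of maximum degree at most $\Delta$, it assigns to each vertex $v$ a number $\phi(v)\in[0,1/2]$ determined by the $r$-ball of $v$, with $\phi(v)=0$ on isolated vertices, such that*
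$$(1-\delta)\mu(F)\le\sum_v\phi(v)\le\mu(F).$$

**Proposition 2.3 (Edmonds [Edm65]).** *Let $z$ be a fractional matching of $F$. If $F$ is bipartite, or if $z$ has weight at most $(|W|-1)/2$ inside every odd vertex set $W$, then $|z|\le\mu(F)$.*

### Previously Known Properties of the EDCS

We only need that an EDCS exists.

**Proposition 2.4 ([BS15, BS16]; see [AB19]).** *For every integer $\beta\ge2$, every graph $F$ has a subgraph $H$ such that $\deg_H(u)+\deg_H(v)\le\beta$ for all $(u,v)\in H$, and $\deg_H(u)+\deg_H(v)\ge\beta-1$ for all $(u,v)\in F\setminus H$.*

## 3 A Shallow Substitute for Reverse Greedy

Let $F$ be a graph of maximum degree at most $\Delta$, where $\Delta\ge3$. Its edges are ordered by $\prec$, and its vertices have capacities $c_v\in[1,3]$. Fix $\delta\in(0,1/10]$ and set
$$\eta:=\delta^2,\qquad\gamma:=\delta^3,\qquad T:=\lceil\eta^{-2}\ln\Delta\rceil .$$
For a vector $x$ on the edges, define the *load* of a vertex and the *price* of an edge by
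$$\ell_v(x):=\sum_{e\ni v}\frac{x_e}{c_v},\qquad g_e(x):=\frac{x_e}{\gamma}+\sum_{v\in e}\ \sum_{f\ni v,\ f\succeq e}\frac{x_f}{c_v}.$$
The price of $e$ counts only $e$ and later edges. Edges are also classified by their later neighbors in [CJMM17], and prices that add over the two endpoints appear in [PS17].

> **The suffix process.** Start with $x^0_e:=\gamma/\Delta$ and repeat
> $$x^{t+1}_e:=x^t_e\,\bigl(1+\eta(1-g_e(x^t))\bigr).$$
> Output $\bar x:=\frac1T\sum_{t=0}^{T-1}x^t$.

The *forward cone* of $e$ of depth $t$ is the set of edges reachable by a sequence $e=e_0\prec e_1\prec\dots\prec e_s$ with $s\le t$, in which consecutive edges share an endpoint.

**Lemma 3.1.** *The vector $\bar x$ has the following properties.*

- **(P1)** $0<\bar x_e\le\gamma$ *for all $e$, and* $\ell_v(\bar x)\le2$ *for all $v$.*
- **(P2)** $\ell_u(\bar x)+\ell_v(\bar x)+\bar x_e/\gamma\ge1-2\delta$ *for every edge $e=(u,v)$.*
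- **(P3)** *There is a vector $0\le x\le\bar x$ with $\ell_v(x)\le1$ for all $v$ and* $|\bar x|-|x|\le218\,\delta\,\mu(F)$.
- **(P4)** *The value $\bar x_e$ is unchanged if the process is run on any subgraph of $F$ that contains the forward cone of $e$ of depth $T$.*

*Proof.* Property (P4) follows by induction, as $x^t_e$ depends only on the forward cone of depth $t$.

The remaining properties rest on one identity. For every vertex $v$,
$$\sum_{e\ni v}x_e\sum_{f\ni v,\ f\succeq e}x_f=\frac12\Bigl(\sum_{e\ni v}x_e\Bigr)^2+\frac12\sum_{e\ni v}x_e^2. \tag{1}$$
In particular, $Q(x):=\sum_ex_eg_e(x)$ is a convex function of $x$, whatever the order of the edges.

*Property (P1).* We prove the bounds for every $x^t$ by induction. They hold for $x^0$. If they hold for $x^t$, then $0\le g_e(x^t)\le5$, so $x^{t+1}$ is positive. With $s:=x^t_e/\gamma\le1$, we have
$$x^{t+1}_e/\gamma\le s(1+\eta-\eta s)=1-(1-s)(1-\eta s)\le1 .$$
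With $\ell:=\ell_v(x^t)\le2$, Eq (1) gives
$$\ell_v(x^{t+1})\le(1+\eta)\ell-\eta\ell^2/2=2-(2-\ell)(1-\eta\ell/2)\le2 .$$

*Property (P2).* We use $\ln(1+s)\ge s-s^2$ for $s\ge-1/2$, together with $|1-g_e(x^t)|\le4$. Since $x^T_e\le\gamma$ and $g_e$ is linear,
$$\ln\Delta\ \ge\ \ln(x^T_e/x^0_e)\ \ge\ \eta T\,(1-g_e(\bar x))-16\eta^2T .$$
By the choice of $T$,
$$g_e(\bar x)\ge1-17\eta\ge1-2\delta. \tag{2}$$
The left side of (P2) is at least $g_e(\bar x)$, so (P2) follows.

*Property (P3).* Summing the update rule over all edges gives $|x^{t+1}|-|x^t|=\eta(|x^t|-Q(x^t))$. Also $|x^0|\le2\mu(F)$. By convexity of $Q$,
$$Q(\bar x)\le\frac1T\sum_{t<T}Q(x^t)\le|\bar x|+\frac{|x^0|}{\eta T}\le|\bar x|+2\eta\,\mu(F).$$
By (P1), each vertex carries weight at most $6$, so $|\bar x|\le12\mu(F)$. Hence
$$\sum_e\bar x_e\,\bigl(g_e(\bar x)-1+17\eta\bigr)\le206\,\eta\,\mu(F).$$
Every term here is nonnegative by Eq (2). So the edges with $g_e(\bar x)>1+\delta$ have total weight at most $206\,\delta\,\mu(F)$.

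Set $x_e:=0$ on these edges and $x_e:=\bar x_e/(1+\delta)$ on the others. The total loss is at most $218\,\delta\,\mu(F)$. For a vertex $v$, let $e$ be its earliest edge with $x_e>0$, if there is one. Then $\ell_v(x)\le g_e(\bar x)/(1+\delta)\le1$. ∎

## 4 Estimating the Matching Size in a Single Pass

**Theorem 1 (Formalizing Result 1).** *For every $\varepsilon>0$ there are $c>0$ and a single-pass algorithm using $O_\varepsilon(n\log n)$ bits with the following guarantee. For every graph of arboricity at most $2^{c\sqrt{\log n}}$ and every order of its edges, it outputs a $(1+1/\sqrt2+\varepsilon)$-estimate with probability at least $0.9$.*

Let $\delta$ be a small constant multiple of $\varepsilon$. We may assume that $n$ is large in terms of $\varepsilon$.

We first apply Proposition 2.1 with $k=\lceil1/\delta\rceil$, letting each vertex mark its first $\Delta$ edges. This needs one counter per vertex, and an edge is kept or dropped on arrival. From now on, $G$ denotes the resulting graph and $\mu:=\mu(G)$. Its maximum degree is at most $\Delta=O(2^{c\sqrt{\log n}}/\delta)$.

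We also store the first $n$ edges of $G$. If there are no others, we answer exactly. So we may assume
$$\mu\ge n/(2\Delta). \tag{3}$$

Let $b:=1+\sqrt2$, $\kappa:=\delta\gamma$, and $d:=\lceil12/(\kappa\delta)\rceil$. These constants depend only on $\varepsilon$.

> **The implicit sparsifier $K$.**
> 1. Let $M$ be the greedy maximal matching of the stream and $U:=V\setminus V(M)$. Let $F$ consist of the edges between $V(M)$ and $U$, in stream order.
> 2. Let $\bar x$ be the output of the suffix process on $F$, with capacity $1$ on $V(M)$ and capacity $b$ on $U$.
> 3. Put each $e\in F$ in a set $B$ independently with probability $p_e:=\min\{1,\bar x_e/\kappa\}$.
> 4. The *list* of a vertex consists of its edge in $M$, if any, and its first $d$ edges in $B$. Let $K$ consist of the edges that are on the lists of both endpoints.

The graph $K$ has maximum degree at most $d+1$. We show that it contains a large matching, and then that its matching size can be estimated without storing it.

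**Lemma 4.1.** *With probability at least $0.95$, $\mu(K)\ge(2-\sqrt2-O(\delta))\,\mu$.*

The proof adapts the two-pass analysis of [BKSW23], and the treatment of odd sets in [ABR24], to the guarantees of Lemma 3.1.

*Proof.* Let $M^\star$ be a maximum matching of $G$ and $S:=M^\star\cap F$. By maximality of $M$, every edge of $M^\star\setminus S$ has both endpoints in $V(M)$. Thus $|S|+2(\mu-|S|)\le2|M|$, that is,
$$|S|\ge2(\mu-|M|). \tag{4}$$

*A fractional matching.* Take $x$ from (P3) and write $\ell_v:=\ell_v(x)$. For $e=(u,w)\in S$ with $p_e=1$, let $t_e:=\max\{0,1-\ell_u-\ell_w\}$. Let $t_e:=0$ on all other edges, and let $t_v$ be the total value of $t$ at $v$. As $S$ is a matching, $\ell_v+t_v\le1$ for all $v$.

Consider $e=(u,w)\in S$. If $p_e=1$, then $\ell_u+\ell_w+t_e\ge1$. Otherwise $\bar x_e/\gamma<\delta$, and (P2) gives $\ell_u(\bar x)+\ell_w(\bar x)\ge1-3\delta$. By (P3), passing from $\bar x$ to $x$ lowers the sum of all loads by $O(\delta)\mu$. Since $\sum_v\ell_v=(1+1/b)|x|$, summing over $S$ gives
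$$(1+1/b)\,|x|+|t|\ \ge\ |S|-O(\delta)\mu. \tag{5}$$

Put $\lambda_u:=\ell_u/b+t_u\le1$ for $u\in V(M)$, and define
$$z_e:=x_e/b+t_e\quad\text{for }e\in F,\qquad z_{(u,v)}:=1-\max\{\lambda_u,\lambda_v\}\quad\text{for }(u,v)\in M .$$
A vertex $w\in U$ has weight $\ell_w+t_w\le1$, and a vertex $u\in V(M)$ has weight $\lambda_u$ on $F$. So $z$ is a fractional matching, and
$$|z|=|M|+\sum_{(u,v)\in M}\min\{\lambda_u,\lambda_v\}.$$
For $(u,v)\in M$, the inequality $\ell_v-1\le-t_v$ gives
$$\frac{\ell_u+\ell_v-1}{b}+\frac{t_u+t_v}{1+b}\ \le\ \frac{\ell_u}{b}+\frac{t_u}{1+b}\ \le\ \lambda_u .$$
By symmetry, the left side is also at most $\lambda_v$. We sum over $M$ and apply Eqs (5) and (4):
$$|z|\ \ge\ \Bigl(1-\frac1b\Bigr)|M|+\frac{(1+1/b)|x|+|t|}{1+b}\ \ge\ \Bigl(1-\frac1b-\frac2{1+b}\Bigr)|M|+\frac{2\mu}{1+b}-O(\delta)\mu .$$
Our choice of $b$ gives $1-1/b=2/(1+b)=2-\sqrt2$. Hence $|z|\ge(2-\sqrt2-O(\delta))\mu$.

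*Moving $z$ into $K$.* Let $X_e:=x_e/p_e$ if $e\in B$, and $X_e:=0$ otherwise. Then $\mathbb E[X_e]=x_e$ and $X_e\le\gamma$, so $\mathrm{Var}[X_e]\le\gamma x_e$. Let $z'$ equal $X_e/b+t_e$ on $F$ and $z$ on $M$. It is supported on $M\cup B$. As $V(M)$ is a vertex cover, both $|x|$ and $|z|$ are at most $2\mu$. There are three sources of loss.

- The expected value of $\bigl||z'|-|z|\bigr|$ is at most $\sqrt{2\gamma\mu}\le\delta\mu$.
- Let $D_v$ be the weight of $z'-z$ at $v$. Then $\sum_v\mathbb E[D_v^2]\le4\gamma\mu$, and $\max\{0,D_v-\delta\}\le D_v^2/(4\delta)$. So we can lower $z'$ until every vertex has weight at most $1+\delta$, at an expected cost of at most $\delta^2\mu$.
- By (P1), each vertex has expected degree at most $6/\kappa$ in $B$. Conditioned on $e\in B$, Markov's inequality gives $\Pr[e\notin K]\le12/(\kappa d)\le\delta$. So deleting the edges outside $K$ has an expected cost of at most $2\delta\mu$.

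After these changes, we divide by $1+\delta$ and obtain a fractional matching $z''$ of $K$. By Markov's inequality, $|z''|\ge|z|-O(\delta)\mu$ with probability at least $0.95$.

*Odd sets.* Outside $M\cup M^\star$, every edge has $z''_e\le\gamma$. Let $W$ be an odd set with $3\le|W|\le1/\delta$. The graph $M\cup M^\star$ is bipartite, so its edges contribute at most $(|W|-1)/2$ inside $W$. The other edges contribute at most $\gamma|W|^2/2\le\delta/2$. If instead $|W|>1/\delta$, the weight inside $W$ is at most $|W|/2$.

In both cases the weight is at most $(1+2\delta)(|W|-1)/2$. Proposition 2.3 now gives $\mu(K)\ge|z''|/(1+2\delta)$. ∎

We turn to the algorithm. Let $r$ and $\phi$ be given by Proposition 2.2 for the graph $K$ and degree bound $d+1$. Let $\Lambda(v)$ be the set of vertices reachable from $v$ in at most $r+1$ steps, where each step follows an edge on the list of the current vertex. The lists of the vertices in $\Lambda(v)$ determine the $r$-ball of $v$ in $K$, and hence $\phi(v)$. Moreover,
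$$|\Lambda(v)|\le\rho:=(d+2)^{r+1},$$
which depends only on $\varepsilon$. Set $q:=n^{-1/(4\rho)}$. The last step below reweights neighborhoods that happen to be fully sampled, as in [SSSV25].

> **A single-pass algorithm for the matching size.**
> 1. Before the stream, put each vertex in a set $R$ independently with probability $q$. Abort if $|R|>2qn$.
> 2. During the stream, maintain $M$. Store each edge incident to $R$, with depth $0$. Store any other edge if it shares an endpoint with a stored edge of depth less than $T$, and give it depth one more than the smallest such depth.
> 3. After the stream, compute $\bar x_e$ for each $e\in F$ incident to $R$, and toss its coin for $B$. This gives the lists of all vertices in $R$.
> 4. Output $Y/(1+\delta)$, where
> $$Y:=\sum_{v:\ \Lambda(v)\subseteq R}\phi(v)\,q^{-|\Lambda(v)|}.$$

**Lemma 4.2.** *For small enough $c$, the algorithm can be carried out with $O(n\log n)$ bits, and $|Y-\mu(K)|\le2\delta\mu$ and $Y\le(1+\delta)\mu$ hold with probability $1-o(1)$.*

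*Proof.* Step 2 stores the forward cone of depth $T$ in $G$ of every edge incident to $R$. This contains its forward cone in $F$, whatever $F$ turns out to be. The capacities are determined by $M$. So by (P4), Step 3 computes the correct values. For Step 4, we explore the lists starting from $v$. We either find all of $\Lambda(v)$ inside $R$ or meet a vertex outside $R$.

Step 2 stores at most $2qn\,(2\Delta)^{T+1}$ edges. Since
$$(T+1)\log(2\Delta)=O(\delta^{-4}c^2\log n),$$
this is at most $n$ when $c$ is small enough in terms of $\delta$ and $\rho$. Step 1 aborts with probability $o(1)$, so we may ignore the abort below.

For the analysis, fix the coins of all edges of $F$. Then $K$ and the lists are fixed and independent of $R$. Hence
$$\mathbb E[Y]=\sum_v\phi(v)\in[(1-\delta)\mu(K),\ \mu(K)].$$
The terms of $v$ and $v'$ in $Y$ are independent unless $\Lambda(v)$ meets $\Lambda(v')$. For a given $v$, this happens for at most $(\Delta+1)^{2r+2}$ vertices $v'$, and then the covariance is at most $\phi(v)q^{-\rho}$. Using $\Delta=n^{o(1)}$ and Eq (3),
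$$\mathrm{Var}[Y]\le\mu\cdot(\Delta+1)^{2r+2}\cdot n^{1/4}=o(\mu^2).$$
By Chebyshev's inequality, $|Y-\mathbb E[Y]|\le\delta\mu$ with probability $1-o(1)$. Both bounds follow. ∎

Theorem 1 follows from Proposition 2.1 and Lemmas 4.1 and 4.2, since $1/(2-\sqrt2)=1+1/\sqrt2$.

**Remark 4.3.** Suppose we only know that the graph has at most $an$ edges, where $a\le2^{c\sqrt{\log n}}$. The marking rule with $\Delta=\lceil2a/\varepsilon\rceil$ drops only edges incident to at most $\varepsilon n$ vertices. So Theorem 1 still holds, with an extra additive error of $\varepsilon n$.

## 5 One-Way Communication Complexity of the Matching Size

**Theorem 2 (Formalizing Result 2).** *For every $\varepsilon>0$ there are $c>0$ and a one-way protocol using $O_\varepsilon(n\log n)$ bits with the following guarantee. If $G_A\cup G_B$ is bipartite and $G_A$ has arboricity at most $2^{c\sqrt{\log n}}$, Bob outputs a $(25/18+\varepsilon)$-estimate with probability at least $0.9$.*

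Again let $\delta$ be a small constant multiple of $\varepsilon$. By Proposition 2.1 with $F_0=G_B$, we may assume that $G_A$ has maximum degree at most $\Delta=O(2^{c\sqrt{\log n}}/\delta)$. Write $\mu:=\mu(G_A\cup G_B)$ and $\lambda:=11/9$. Let $r$ be given by Proposition 2.2 for degree bound $\Delta$.

> **A one-way protocol for the matching size.**
> 1. Alice sends an EDCS $H$ of $G_A$ with $\beta:=\lceil2/\delta\rceil$. She also sends the number $n'$ of non-isolated vertices of $G_A$, and the $r$-balls of $j:=\lceil100\Delta^2/\delta^2\rceil$ independent uniform samples from these vertices.
> 2. Bob sets $K:=H\cup G_B$ and picks an independent set $I$ of $K$ maximizing $|I|-\lambda|N_K(I)|$. He sets $Z:=N_K(I)$ and $P:=V\setminus(I\cup Z)$.
> 3. Bob evaluates $\phi$ for the graph $G_A[I]$ at each sample, taking $\phi=0$ outside $I$. Let $\hat s$ be $n'$ times the average.
> 4. Bob outputs $\frac1{1+\delta}\bigl(|Z|+\frac9{20}|P|+\frac2{11}\hat s\bigr)$.

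The EDCS has at most $n\beta$ edges. The balls have $\Delta^{O_\delta(\log\Delta)}$ edges in total, which is at most $n$ for small $c$ and large $n$. Step 3 is possible because $I$ and a ball in $G_A$ determine the corresponding ball in $G_A[I]$.

Let $s:=\mu(G_A[I])$. The set $I$ does not depend on the samples, so $\mathbb E[\hat s]\in[(1-\delta)s,s]$. As $n'\le4\Delta\mu$, the standard deviation of $\hat s$ is at most $n'/(4\sqrt j)\le\delta\mu/10$. Thus $s-2\delta\mu\le\hat s\le s+\delta\mu$ with probability at least $0.99$. It remains to compare $\mu$ with
$$W:=|Z|+\tfrac9{20}|P|+\tfrac2{11}s .$$

**Lemma 5.1.** $W\le\mu$.

*Proof.* Every $Z'\subseteq Z$ has at least $\lambda|Z'|$ neighbors in $I$, as otherwise removing these neighbors from $I$ would increase Bob's objective. By the fractional form of Hall's theorem, $K$ has a fractional matching between $Z$ and $I$ of size $|Z|$ that puts weight at most $1/\lambda$ on each vertex of $I$. We add to it a maximum matching of $G_A[I]$, scaled by $1-1/\lambda=2/11$.

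Next, let $C$ be a minimum vertex cover of $K[P]$. The set $I\cup(P\setminus C)$ is independent, and its neighborhood lies in $Z\cup C$. By the choice of $I$, we get $|P|-|C|\le\lambda|C|$. By König's theorem, $K[P]$ has a matching of size $|C|\ge|P|/(1+\lambda)=\frac9{20}|P|$.

Together these form a fractional matching of size at least $W$ in a bipartite graph. ∎

**Lemma 5.2.** $(1-\delta)\mu\le\frac{11}8|Z|+\frac58|P|+\frac14s\le\frac{25}{18}W$.

*Proof.* The second inequality holds term by term. For the first, we build an approximate fractional vertex cover from the degrees in $H$.

Let $q_v:=\deg_H(v)/\beta$, and define $\Phi:[0,1]\to[0,1]$ by
$$\Phi(q):=\frac{q}{2(1-q)}\ \text{ for }q\le\tfrac12,\qquad\Phi(q):=1-\frac{1-q}{2q}\ \text{ for }q\ge\tfrac12 .$$
This function is increasing and $2$-Lipschitz, and $\Phi(q)+\Phi(1-q)=1$. By the AM–GM inequality, $\Phi(q)\le q/(2(1-q))$ for all $q<1$. Set
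$$y_v:=\begin{cases}1&v\in Z,\\ \max\{\frac12,\ \frac14+\frac34\Phi(q_v)\}&v\in P,\\ \frac34\Phi(q_v)&v\in I.\end{cases}$$

An edge $(u,v)$ of $K$ either touches $Z$ or lies inside $P$, so $y_u+y_v\ge1$. Any other edge is in $G_A\setminus H$, so $q_u+q_v\ge1-1/\beta$ and $\Phi(q_u)+\Phi(q_v)\ge1-\delta$. Such an edge has $y_u+y_v\ge1-\delta$, unless it lies inside $I$, where $y_u+y_v\ge\frac34-\delta$. A matching has at most $s$ edges inside $I$. Summing over a maximum matching gives
$$(1-\delta)\mu\le\sum_vy_v+s/4 .$$

It remains to show $\sum_vy_v\le\frac{11}8|Z|+\frac58|P|$. Equivalently, we need $\sum_v\xi_v\le0$, where
$$\xi_v:=\begin{cases}-\frac38&v\in Z,\\ \max\{-\frac18,\ \frac34(\Phi(q_v)-\frac12)\}&v\in P,\\ \frac34\Phi(q_v)&v\in I.\end{cases}$$
Vertices that are isolated in $H$ have $\xi_v\le0$. Every other vertex spreads $\xi_v$ evenly over its edges in $H$. So it suffices to prove that every $(u,v)\in H$ satisfies
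$$\xi_u/q_u+\xi_v/q_v\le0. \tag{6}$$
Here $q_u,q_v>0$ and $q_u+q_v\le1$. Since $H\subseteq K$, there are two cases.

- *One endpoint, say $v$, is in $Z$.* Every vertex has $\xi_u\le\frac34\Phi(q_u)$, so
$$\frac{\xi_u}{q_u}\le\frac3{8(1-q_u)}\le\frac3{8q_v}=-\frac{\xi_v}{q_v}.$$

- *Both endpoints are in $P$.* If $q_u,q_v\le\frac12$, both terms in Eq (6) are nonpositive. Otherwise, say $q:=q_u>\frac12$. Then $\xi_u=\frac{3(2q-1)}{8q}>0$. As $q_v\le1-q$, we have $\xi_v\le-\min\{\frac18,\xi_u\}$. So it is enough to show
$$\frac{\xi_u}{q}\le\frac{\min\{1/8,\ \xi_u\}}{1-q}.$$
If the minimum is $\xi_u$, this follows from $q>1-q$. If the minimum is $1/8$, it is equivalent to $7q^2-9q+3\ge0$, which holds because the discriminant is $-3$.

This proves Eq (6) and the lemma. ∎

Theorem 2 follows from Lemmas 5.1 and 5.2 and the bounds on $\hat s$.

## A Missing Details and Proofs

### A.1 Proof of Proposition 2.1

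Let $\mu:=\mu(F\cup F_0)$, and let $X$ be the set of vertices of degree more than $\Delta$ in $F$. Call $v\in X$ *good* if at least $\Delta/2$ of its marked edges leave $X$, and *bad* otherwise. Marked edges that leave $X$ belong to $F'$. Since $X$ spans at most $a|X|$ edges, at most $2|X|/(k+1)$ vertices are bad.

Let $Y$ be a set of good vertices, and let $Y'$ be the set of their $F'$-neighbors outside $X$. Then $a(k+1)|Y|\le a(|Y|+|Y'|)$, so $|Y'|\ge k|Y|$. By Hall's theorem, the good vertices are the centers of disjoint stars in $F'$, each with $k$ leaves outside $X$. In particular, at most $\mu$ vertices are good. So $|X|\le2\mu$, and at most $4\mu/k$ vertices are bad.

Take a maximum matching of $F\cup F_0$ and keep its edges in $F'\cup F_0$. Each remaining edge has an endpoint in $X$. If this endpoint is bad, discard the edge. Otherwise, replace the edge by a random edge of that endpoint's star, and discard the replacement if its leaf is on a kept edge. At most $2\mu$ leaves are on kept edges, and each is chosen with probability at most $1/k$. The expected total loss is at most $6\mu/k$. ∎

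### A.2 Finding a Matching Remains Hard on Sparse Graphs

The following statement adapts [GKK12, AJX26a, AJX26b] to a prescribed degree, using the geometric construction of [FLN+02]. The ideas are theirs. We give the proof so that the separation can be checked.

**Theorem 3.** *Fix $\varepsilon>0$. Let $\Delta\le2^{\sqrt{\log n}}$, with $\Delta$ and $n$ large in terms of $\varepsilon$. On bipartite graphs of maximum degree at most $\Delta$, each of the following needs $\Omega_\varepsilon(n\Delta)$ bits to succeed with probability $2/3$: finding a $(2-\varepsilon)$-approximate matching in a single pass, and finding a $(3/2-\varepsilon)$-approximate matching by a one-way protocol.*

A *proper blueprint* with parameters $P,C$ is a matching $\mathbb M=\mathbb M_1\sqcup\dots\sqcup\mathbb M_P$ between a left and a right copy of $\mathbb Z_C^P$ that obeys the following rule. For every $(x,y)\in\mathbb M_p$ and every $z\in\mathbb Z_C^{P-p+1}$, the left vertex $x_{<p}\circ z$ or the right vertex $y_{<p}\circ z$ is unmatched. Its *value* is $\nu:=|\mathbb M|/C^P$.

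The main technical theorem of [AJX26b] states that there are proper blueprints with values tending to $2/3$. The single edge $(0,1)$, with $P=1$ and $C=2$, is a proper blueprint of value $1/2$. We show that any constant ratio below $(2-\nu)/(2-2\nu)$ is hard for $P+1$ players who speak once each, in order. This gives both claims.

*Proof.* Fix the blueprint and a sufficiently small constant $\theta>0$. Let $t:=\lfloor(\Delta-1)/|\mathbb M|\rfloor$. A random choice gives vectors $v_1,\dots,v_t\in\{\pm1\}^D$, with $1/\theta\le D=O(\log(2t))$, such that $|\langle v_i,v_j\rangle|\le\theta D/C$ for $i\ne j$.

For $z\in\mathbb Z_{CD}^D$, let $f_i(z):=\langle z,v_i\rangle\bmod CD$ and $\chi_i(z):=\lfloor f_i(z)/D\rfloor\in\mathbb Z_C$. For $0\le d<C$, adding $d\,v_i$ to $z$ adds $d$ to $\chi_i(z)$. It leaves $\chi_j(z)$ unchanged for $j\ne i$, provided $f_j(z)\bmod D\in[\theta D,(1-\theta)D]$. In that case we call $z$ *safe for $j$*.

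*Vertices.* A vertex $w$ on either side consists of a copy number and registers $w_{p,k}\in\mathbb Z_{CD}^D$ for $1\le p\le k\le P$. There are $n^{o(1)}$ choices of the registers. So we can choose the number of copies to get $m\in[n/8,n/4]$ vertices on each side.

Pick $J=(j_1,\dots,j_P)\in[t]^P$ uniformly. The *label* of $w$ is the vector in $\mathbb Z_C^P$ with $k$-th entry $\sum_{p\le k}\chi_{j_p}(w_{p,k})$. All labels are equally frequent. Call $w$ *safe* if each $w_{p,k}$ is safe for $j_p$. At most $3\theta P^2m$ left vertices are unsafe.

*Edges.* Player $p\le P$ knows $j_1,\dots,j_{p-1}$, and hence the first $p-1$ entries of every label. His edges come in $t$ slots. For each $(x,y)\in\mathbb M_p$, let $d:=y-x$, with entries in $\{0,\dots,C-1\}$. Slot $i$ joins each left vertex $w$ whose label starts with $x_{<p}$ to the right vertex obtained from $w$ as follows:

- add $d_kv_{j_k}$ to $w_{k,k}$ for each $k<p$;
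- add $d_kv_i$ to $w_{p,k}$ for each $k\ge p$.

The blueprint rule forces $d_k\ne0$ for some $k\ge p$. So an edge determines $p$ and $i$, and the slots are disjoint. Each edge is then deleted independently with probability $\theta$. Player $P+1$ knows $J$, and attaches a new pendant edge to each vertex whose label is unmatched on its side of the blueprint. The graph has at most $n$ vertices and maximum degree at most $\Delta$.

Call the edges in slot $j_p$ of each player $p$ *special*. Before the deletions, the special edges contain a perfect matching between labels $x$ and $y$ for every $(x,y)\in\mathbb M$. Together with the pendant edges, this gives $\mu\ge(2-\nu-2\theta)m$ with probability $1-o(1)$.

A non-special slot edge with a safe left endpoint joins labels $x_{<p}\circ z$ and $y_{<p}\circ z$, one of which is unmatched. So a matching has at most $(2-2\nu+3\theta P^2)m$ non-special edges, including pendant ones. For small $\theta$, a successful output therefore contains at least $\theta m$ special edges, none of them deleted.

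*Information.* Fix the protocol's randomness so that this event has probability at least $1/2$. Suppose each message has at most $S$ bits. Let $\Pi$ be the list of messages, and let $X$ be the deletion coins of the special edges.

The message of player $p$ is chosen independently of $j_p$, and the coins of his $t$ slots are independent. So it carries at most $S/t$ bits of information about slot $j_p$. By the chain rule, $I(X;\Pi\mid J)\le PS/t$.

The output is a function of $\Pi$ and $J$. If $X$ were independent of $\Pi$ given $J$, the event above would have probability at most $(1-\theta)^{\theta m}$. The data processing inequality gives $\theta^2m/2\le PS/t+1$. Hence $S=\Omega(mt)=\Omega(n\Delta)$. ∎
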